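\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\per}{{\rm per}}
\newcommand{\dv}{{\rm div}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{The thermodynamic limit in the \\ Thomas-Fermi-Dirac-von Weizsäcker theory of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the thermodynamic limit of perfect crystals, with point or smeared nuclei, in the nonconvex Thomas-Fermi-Dirac-von Weizsäcker (TFDW) model. For every value of the exchange constant, the energy per cell of neutral clusters converges to the infimum of the supercell energies, with an error of surface order. For an open and dense set of crystals, we prove the following alternative. Either the densities converge exponentially fast to the periodic minimizer, and local defects are neutral; or the periodic model overestimates the energy, and the densities fail to converge. Both cases occur for the physical value of the exchange constant. The proofs build on the screening argument of {\it E. Cancès and V. Ehrlacher, Arch. Ration. Mech. Anal., 202 (2011), pp. 933--973}. For a homogeneous medium, the two behaviours are separated by a critical density.
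\end{abstract}

\section{Introduction}

An electronic structure model is first written for finite molecules. To use it for a solid, one must know what becomes of its ground states when the molecule is a larger and larger piece of a periodic crystal. In the form given to it by Catto, Le Bris and Lions~\cite{CLL}, this thermodynamic limit problem consists of three questions. Does the energy per cell converge? Does the electronic density converge locally? Are the limits given by the periodic model posed on one unit cell? We refer to~\cite{LBL,GLO} for surveys.

\medskip

The answers are positive for the Thomas-Fermi model~\cite{LS} and for the Thomas-Fermi-von Weizsäcker (TFW) model~\cite{CLL}. In the latter, Cancès and Ehrlacher~\cite{CE} showed that local defects are neutral, and Nazar and Ortner~\cite{NO} that the influence of a change in the nuclei decays exponentially. All these results use the convexity of the energy with respect to the density.

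Adding Dirac's exchange term $-c\int\rho^{4/3}$ gives the TFDW model, which is the simplest nonconvex density functional theory. Its thermodynamic limit is recorded as an open problem in the introduction of~\cite{CE}, and is not studied there. Taking $c$ small does not restore convexity. The exchange term dominates the Thomas-Fermi term wherever the density is low, and this always happens at the surface of a cluster.

\medskip

The existing results on the TFDW model concern either molecules or periodic states. Neutral molecules have ground states~\cite{LB}, and the excess charge of ions has been studied in~\cite{FNV} and recently in~\cite{CW,Wu}. E and Lu~\cite{EL} treat elastically deformed crystals under linear stability assumptions. The closest work is that of Ricaud~\cite{Ri}, for a cubic lattice of point nuclei. He proves that the minimizer of the cell problem is unique and minimizes all the supercell problems when $c$ is small, and that periodicity is broken on supercells when $c$ is large. He does not consider clusters. There is also a general method for proving that the energy per volume of a Coulomb system converges~\cite{HLS}, but it does not describe the ground states.

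\medskip

We answer the first question for all crystals: the energy per cell converges, to the infimum of the supercell energies. We answer the other two for an open and dense set of crystals: both answers are positive if the cell problem gives the correct energy, and both are negative otherwise. No smallness is assumed. We also give an explicit condition for the positive case, and show that the negative case occurs for every lattice and every $c>0$. Two points are left open. These are the behaviour of the density on the exceptional set, which is closed and nowhere dense, and whether some finite supercell gives the correct energy in the negative case.

Two ideas are taken from~\cite{CE}. The first is to add the Euler equation to the Poisson equation, which shows that the electrons screen the potential. Combined with the maximum principle, as in~\cite{BL,So}, this needs no convexity and gives bounds independent of the size of the system. The second is to work with the energy relative to the periodic crystal. Convexity is then replaced by a cut-and-paste argument. A bounded electric field can be cut off slowly, and the resulting error in Gauss' law can be absorbed by the electrons, at a cost which is quadratic in the difference between the two states being pasted. The use of the field as an independent variable follows~\cite{ACO}, the iteration that gives exponential decay is Widman's hole-filling~\cite{Wi}, and the genericity argument is in the spirit of~\cite{Ma}.

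\medskip

Section~\ref{sec:model} introduces the finite and periodic models and states the screening bounds. Section~\ref{sec:crystals} contains the results on the energy (Section~\ref{sec:energy}), the density (Section~\ref{sec:density}), local defects (Section~\ref{sec:defects}) and homogeneous media (Section~\ref{sec:HEG}). Everything is proved in Section~\ref{sec:proofs}.

\section{The finite and periodic TFDW models}
\label{sec:model}

Let $\cR$ be a lattice of $\R^3$ with basis $(a_1,a_2,a_3)$ and unit cell $\Gamma=\{\sum t_ia_i,\ 0\le t_i<1\}$. For integers $L\ge1$ we set $\cR_L=L\cR$ and $\Gamma_L=L\Gamma$. The lattice and the constants $C_{\rm W},C_{\rm TF}>0$ are fixed throughout. For $c>0$, let
$$
F(t)=F_c(t)=C_{\rm TF}\,t^{5/3}-c\,t^{4/3}.
$$

A \emph{nuclear distribution} is a nonzero, non-negative Radon measure $\mu$ on $\R^3$ which is either compactly supported (the finite case, $X=\R^3$) or $\cR_L$-periodic (the periodic case, $X=\Gamma_L$). In the finite case we write $\Phi_f=f\star|\cdot|^{-1}$. In the periodic case, for $f$ of mean zero, $\Phi_f$ is the periodic solution of mean zero to $-\Delta\Phi_f=4\pi f$. In both cases, $D(f,g)=\int_X\Phi_f\,g$.

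To include point nuclei, we split off the singular part of the nuclear potential. Fix a radial function $\omega\in C^\infty_c(B(0,1))$ with $\int\omega^2=1$, and set
$$
Y=|\cdot|^{-1}-\omega^2\star|\cdot|^{-1},\qquad \widetilde\mu=\mu\star\omega^2,\qquad V_\mu=-\mu\star Y .
$$
By Newton's theorem, $Y$ is supported in $B(0,1)$ and $0\le Y\le|\cdot|^{-1}$. The TFDW energy is
\begin{equation}\label{eq:energy}
\cE_\mu(\rho)=\int_X\left(C_{\rm W}|\nabla\sqrt\rho|^2+F(\rho)+V_\mu\rho\right)+\frac12D(\widetilde\mu-\rho,\widetilde\mu-\rho).
\end{equation}
The electrons see the exact nuclear potential; only the repulsion between the nuclei is smeared. For point nuclei or square integrable nuclear densities, restoring the exact repulsion adds a finite-range pair energy which does not depend on $\rho$ and affects none of the results below.

A density $\rho\ge0$ is \emph{admissible} if $\sqrt\rho$ belongs to $H^1(\R^3)$ in the finite case, or to $H^1_\per(\Gamma_L)$ in the periodic case, and $\int_X\rho=\mu(X)$. Let $I(\mu)$ be the infimum of $\cE_\mu$ over the admissible densities. A minimizer is called a \emph{ground state}. Ground states need not be unique.

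The next result is classical, at least for point nuclei~\cite{LB}. We include a proof that covers our setting.

\begin{prop}\label{prop:exist}
Every nuclear distribution has a ground state $\rho=u^2$. For every ground state, $u\in H^2_{\rm loc}(\R^3)$ is positive, and there is $\theta\in\R$ such that $\psi=\Phi_{\widetilde\mu-\rho}-\theta$ satisfies
\begin{equation}\label{eq:Euler}
-C_{\rm W}\Delta u+\left(F'(u^2)+V_\mu-\psi\right)u=0,\qquad -\Delta\psi=4\pi(\widetilde\mu-u^2).
\end{equation}
\end{prop}

We call $E=-\nabla\psi$ the \emph{field} of the ground state. With the energy density
$$
h_\mu(\rho,E)=C_{\rm W}|\nabla\sqrt\rho|^2+F(\rho)+V_\mu\rho+\frac{|E|^2}{8\pi},
$$
we have $I(\mu)=\int_Xh_\mu(\rho,E)$. We say that $\mu$ is \emph{$M$-bounded} if $\mu(B(x,1))\le M$ for all $x$.

\begin{prop}\label{prop:screen}
For each $M$ there is $C$ such that, if $c\le M$ and $\mu$ is $M$-bounded, every ground state satisfies
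$$
\sup_{x\in\R^3}\|u\|_{H^2(B(x,1))}+\|\psi\|_{C^{2,1/2}(\R^3)}\le C
\qquad\mbox{and}\qquad \psi-V_\mu\ge-C .
$$
\end{prop}

The constant depends neither on the total nuclear charge nor on $L$.

\section{The TFDW model for crystals}
\label{sec:crystals}

A \emph{crystal} is a pair $(c,m)$, where $c>0$ and $m$ is an $\cR$-periodic nuclear distribution. We endow the set of crystals with the distance $|c-c'|+|m-m'|(\Gamma)$. We write $\cE_L$ for the energy (\ref{eq:energy}) with $\mu=m$ and $X=\Gamma_L$, and $I_L$ for its minimum. The case $L=1$ is the \emph{cell problem}.

For a nonempty finite set $\Lambda\subset\cR$, the \emph{cluster} $m_\Lambda$ is the restriction of $m$ to $\Omega_\Lambda=\Lambda+\Gamma$. We denote by $\partial\Lambda$ the set of the $k\in\Lambda$ such that $k+\overline\Gamma$ meets the boundary of $\Omega_\Lambda$. A sequence $(\Lambda_n)$ is a \emph{Van Hove sequence} if $|\partial\Lambda_n|/|\Lambda_n|\to0$ and each ball is eventually contained in $\Omega_{\Lambda_n}$.

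We say that a nuclear distribution $\mu$ \emph{agrees with $m$ on a set $O$} if $\mu=m$ on $O$ and, when $\mu$ is considered as $\cR_L$-periodic, $O$ is contained in a translate of $\Gamma_L$. This covers clusters and supercells, with arbitrary surfaces and defects outside $O$.

\subsection{Thermodynamic limit of the energy}
\label{sec:energy}

\begin{thm}\label{th:energy}
Let $(c,m)$ be any crystal.
\begin{enumerate}
\item The sequence $L^{-3}I_L$ converges to $e_\infty:=\inf_LL^{-3}I_L$. There is $C$ such that, for all $L$ and all $\Lambda$,
$$
0\le I_L-e_\infty L^3\le CL^2,\qquad \big|I(m_\Lambda)-e_\infty|\Lambda|\big|\le C|\partial\Lambda| .
$$
\item For each $M$ there is $C$ such that, if $\mu$ is $M$-bounded and agrees with $m$ on $\Omega_\Lambda$, every ground state for $\mu$ satisfies
\begin{equation}\label{eq:equi}
\left|\int_{\Omega_\Lambda}h_\mu(\rho,E)-e_\infty|\Lambda|\right|\le C|\partial\Lambda| .
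\end{equation}
\end{enumerate}
\end{thm}

\subsection{Thermodynamic limit of the density}
\label{sec:density}

We always have $e_\infty\le I_1$. Let $\cU$ be the set of the crystals with $e_\infty<I_1$. Let $\cS$ be the set of the \emph{strictly stable} crystals, those for which there are a minimizer $\rho_\per$ of the cell problem and $\kappa>0$ such that
\begin{equation}\label{eq:stable}
\cE_L(\rho)\ge L^3I_1+\kappa\int_{\Gamma_L}\left(\sqrt\rho-\sqrt{\rho_\per}\right)^2
\end{equation}
for all $L$ and all admissible $\rho$. For such a crystal, $e_\infty=I_1$ and $\rho_\per$ is the only minimizer of the cell problem. We denote its field by $E_\per$.

\begin{thm}\label{th:density}
\begin{enumerate}
\item Let $(c,m)\in\cS$. For each $M$ there are $C,\gamma>0$ such that, if $\mu$ is $M$-bounded and agrees with $m$ on $B(x,R)$, every ground state for $\mu$ satisfies
\begin{equation}\label{eq:exp}
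|\rho(x)-\rho_\per(x)|+|E(x)-E_\per(x)|\le Ce^{-\gamma R}.
\end{equation}
In particular, along every Van Hove sequence, the ground states of the clusters converge to $\rho_\per$ locally uniformly.
\item Let $(c,m)\in\cU$. For each $M$ there are $R,\delta>0$ such that, if $\mu$ is $M$-bounded and agrees with $m$ on $B(x,R)$, every ground state for $\mu$ satisfies
\begin{equation}\label{eq:broken}
\max_{1\le i\le3}\ \sup_{B(x,R)}|\rho(\cdot+a_i)-\rho|\ge\delta .
\end{equation}
No local limit of ground states along a Van Hove sequence is $\cR$-periodic, and there is a Van Hove sequence with ground states that do not converge locally.
\item The sets $\cS$ and $\cU$ are disjoint and open, and their union is dense in the set of all crystals.
\end{enumerate}
\end{thm}

The perturbations that we use to prove density only change $c$ and add to $m$ a function which is small in $L^2(\Gamma)$. The third statement therefore also holds among the crystals with square integrable nuclear densities, and among those made of given point nuclei and such a density.

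Both alternatives occur. Let us set
$$
\alpha_*(c)=\left(\frac{c}{2C_{\rm TF}}\right)^3 .
$$

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item If the cell problem has a minimizer with $\min\rho>\alpha_*(c)$, then $(c,m)\in\cS$. More generally, it suffices that (\ref{eq:Euler}) with $\mu=m$ have a positive $\cR$-periodic solution with $\min u^2>\alpha_*(c)$. For each $m$, this holds when $c$ is small enough.
\item For each crystal $(c,m)$, we have $(c,tm)\in\cU$ when $t>0$ is small enough.
\end{enumerate}
\end{prop}

The first condition can be checked on a single unit cell. The use of a lower bound on the periodic density to recover convexity comes from~\cite{Ri}. For the usual values $C_{\rm TF}=\frac3{10}(3\pi^2)^{2/3}$ and $c=\frac34(3/\pi)^{1/3}$, we have $\alpha_*=125/(192\pi^5)\approx0.0021$ atomic units.

\subsection{Crystals with local defects}
\label{sec:defects}

\begin{thm}\label{th:defect}
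Let $(c,m)\in\cS$, and let $\nu$ be a compactly supported signed measure such that $m+\nu\ge0$. Let $(\Lambda_n)$ be a Van Hove sequence, and let $\rho_n$ be a ground state for $m_{\Lambda_n}+\nu$, for $n$ large. Then $(\rho_n)$ is relatively compact for locally uniform convergence, and each limit point $\rho_\nu$ satisfies, for some $C,\gamma>0$,
$$
|\rho_\nu(x)-\rho_\per(x)|\le Ce^{-\gamma|x|}\qquad\mbox{and}\qquad\int_{\R^3}(\rho_\nu-\rho_\per)=\nu(\R^3).
$$
\end{thm}

The neutrality theorem of~\cite{CE} thus persists in the presence of exchange. The defect may be arbitrarily strong, and may create regions where the density lies in the concave range of $F$.

\subsection{The special case of homogeneous media}
\label{sec:HEG}

When $m=\alpha\,dx$ with $\alpha>0$, the constant density $\alpha$ solves (\ref{eq:Euler}), and there is a single transition. A similar threshold was obtained by Lewin and Nam~\cite{LN} for the Gross-Pitaevskii equation with short-range forces.

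\begin{thm}\label{th:HEG}
For each $c>0$ there is a critical density $\alpha_{\rm cr}>0$, independent of $\cR$, such that
$$
\alpha_{\rm cr}\le\alpha_*(c),\qquad \frac52\,C_{\rm TF}\,\alpha_{\rm cr}^{1/3}+\frac92\sqrt{2\pi C_{\rm W}}\;\alpha_{\rm cr}^{1/6}\ge c,
$$
and such that the following holds.
\begin{enumerate}
\item If $\alpha>\alpha_{\rm cr}$, then $(c,\alpha\,dx)\in\cS$ and $\rho_\per=\alpha$.
\item If $\alpha<\alpha_{\rm cr}$, then $e_\infty<\cE_1(\alpha)$, and no sequence of ground states along a Van Hove sequence converges locally to a constant.
\end{enumerate}
\end{thm}

With the usual constants, the first case covers all Wigner-Seitz radii $r_s\le4.8$, whatever the value of $C_{\rm W}$.

\section{Proofs}
\label{sec:proofs}

Except in Sections~\ref{sec:proofEx} and~\ref{sec:proofHEG}, we take $C_{\rm W}=C_{\rm TF}=1$, which only affects the constants. When a crystal is given, we enlarge $M$ so that $c\le M$, $m$ is $M$-bounded and $m(\Gamma)\ge1/M$.

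We use two standard facts.
\begin{itemize}
\item \emph{Local bounds}~\cite{Tr}. Let $U\in L^2(B(x,2r))$, and let $u\ge0$ be in $H^1(B(x,2r))$. If $-\Delta u+Uu\le0$, then $\sup_{B(x,r)}u\le C\|u\|_{L^2(B(x,2r))}$. If $-\Delta u+Uu=0$, then $\sup_{B(x,r)}u\le C\inf_{B(x,r)}u$ (Harnack's inequality). The constant depends only on $r$ and on a bound for $\|U\|_{L^2}$.
\item \emph{Kato's inequality}~\cite{BP}. If $z,f\in L^1_{\rm loc}$ and $-\Delta z\ge f$, then $-\Delta\min(z,k)\ge1_{\{z<k\}}f$ for all $k\in\R$.
\end{itemize}

\subsection{Preliminary results}

For a function $f$, we write $f(t|s)=f(t)-f(s)-f'(s)(t-s)$. With $P(t)=t^{4/3}$, we have
\begin{equation}\label{eq:shift}
F_c(t|s)=F_{c'}(t|s)+(c'-c)P(t|s).
\end{equation}
The first part of the following lemma is a case of~\cite[Lemma 4.1]{CE}.

\begin{lem}\label{lem:convex}
For $t\ge0$ and $s>0$, we have $P(t|s)\ge\frac13s^{1/3}(\sqrt t-\sqrt s)^2$. If $s\ge\alpha_*(c)$, then $F_c(t|s)\ge0$.
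\end{lem}

\begin{proof}
Let $a=\sqrt s$ and $b=\sqrt t-a\ge-a$. By Taylor's formula and $a+rb\ge(1-r)a$,
$$
P(t|s)=\frac{40}9b^2\int_0^1(1-r)(a+rb)^{2/3}\,dr-\frac43a^{2/3}b^2\ge\left(\frac53-\frac43\right)a^{2/3}b^2 .
$$
Next, $F_c$ differs by a linear function from $H(t)=C_{\rm TF}\,t\,(t^{1/3}-\alpha_*^{1/3})^2$. This function is non-negative, has a double zero at $\alpha_*$, and is convex on $[\alpha_*,\infty)$. Hence $H1_{[\alpha_*,\infty)}$ is a convex $C^1$ minorant of $H$ which coincides with $H$ on $[\alpha_*,\infty)$. The tangent to $H$ at any $s\ge\alpha_*$ therefore lies below $H$.
\end{proof}

A \emph{$\mu$-state} is a pair $(\rho,E)$ with $\rho\ge0$, $\sqrt\rho\in H^1_{\rm loc}$, $E\in L^2_{\rm loc}$ and $\dv E=4\pi(\widetilde\mu-\rho)$. Among the square integrable (or periodic) fields with a given divergence, the gradient field has the least $L^2$ norm. So, for such a field and an admissible density,
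\begin{equation}\label{eq:Thomson}
\cE_\mu(\rho)\le\int_Xh_\mu(\rho,E).
\end{equation}

\begin{lem}\label{lem:minimal}
Let $\rho$ be a ground state for $\mu$, with field $E$. Let $(\rho',E')$ be a $\mu$-state equal to $(\rho,E)$ outside a compact set $K$. In the periodic case, assume that $K$ lies in the interior of a translate of $\Gamma_L$. Then $\int_Kh_\mu(\rho,E)\le\int_Kh_\mu(\rho',E')$.
\end{lem}

\begin{proof}
We have $4\pi\int(\rho-\rho')=\int\dv(E'-E)=0$. Thus $\rho'$ is admissible, after the modification has been repeated periodically in the periodic case. It remains to apply (\ref{eq:Thomson}).
\end{proof}

Given two pairs $(\rho_1,E_1)$, $(\rho_2,E_2)$ and a smooth function $0\le\chi\le1$, we define the \emph{pasted pair}
\begin{equation}\label{eq:paste}
\rho_\chi=(1-\chi)\rho_1+\chi\rho_2-\frac1{4\pi}\nabla\chi\cdot(E_2-E_1),\qquad E_\chi=(1-\chi)E_1+\chi E_2 .
\end{equation}

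\begin{lem}\label{lem:paste}
Let $(\rho_i,E_i)$ be a $\mu_i$-state for $i=1,2$, and let $A\ge1$. Assume that, in a neighborhood of the support of $\chi$, we have $\widetilde\mu_1=\widetilde\mu_2$, $A^{-1}\le\rho_i\le A$, $|E_i|\le A$, and the $E_i$ are Lipschitz. If $|\nabla\chi|\le\pi/A^2$, then $(\rho_\chi,E_\chi)$ is a $\mu_1$-state, and $(2A)^{-1}\le\rho_\chi\le2A$ in that neighborhood.
\end{lem}

\begin{proof}
The last term in $\rho_\chi$ is locally Lipschitz and bounded by $1/(2A)$. A direct computation gives $\dv E_\chi=4\pi(\widetilde\mu_1-\rho_\chi)$.
\end{proof}

We now introduce a local form of the relative energy of~\cite{CE}. Let $(u_\star,\psi_\star)$ be an $\cR$-periodic solution to (\ref{eq:Euler}) with $\mu=m$, where $u_\star\in H^2_{\rm loc}$ is positive. Set $\rho_\star=u_\star^2$ and $E_\star=-\nabla\psi_\star$. For $\rho=\rho_\star+\sigma\ge0$ and a vector field $G$, let
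$$
w(\sigma,G)=C_{\rm W}\,\rho_\star\left|\nabla\sqrt{\rho/\rho_\star}\right|^2+F(\rho|\rho_\star)+\frac{|G|^2}{8\pi},\qquad N(\sigma,G)=\sigma^2+|\nabla\sigma|^2+|G|^2 .
$$
Note that $w$ depends on the crystal only through $c$ and $\rho_\star$.

\begin{lem}\label{lem:relative}
On any open set where $\dv G=-4\pi\sigma$,
\begin{equation}\label{eq:relative}
h_m(\rho_\star+\sigma,E_\star+G)-h_m(\rho_\star,E_\star)=w(\sigma,G)+\dv\left(\sigma\frac{\nabla u_\star}{u_\star}-\frac{\psi_\star G}{4\pi}\right).
\end{equation}
In particular, for every admissible $\rho=\rho_\star+\sigma$ on $\Gamma_L$,
\begin{equation}\label{eq:relativeL}
\cE_L(\rho)-\cE_L(\rho_\star)=\int_{\Gamma_L}w(\sigma,\nabla\Phi_\sigma).
\end{equation}
\end{lem}

\begin{proof}
With $u=\sqrt\rho$, we have
$$
|\nabla u|^2-|\nabla u_\star|^2=\rho_\star\left|\nabla\frac u{u_\star}\right|^2+\dv\left(\sigma\frac{\nabla u_\star}{u_\star}\right)-\sigma\frac{\Delta u_\star}{u_\star},
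\qquad
\frac{E_\star\cdot G}{4\pi}=-\dv\left(\frac{\psi_\star G}{4\pi}\right)-\psi_\star\sigma .
$$
Add these identities and use $\Delta u_\star/u_\star=F'(\rho_\star)+V_m-\psi_\star$.
\end{proof}

\begin{lem}\label{lem:coercive}
Let $B\ge1$, and consider pairs $(\sigma,G)$ with $B^{-1}\le\rho_\star+\sigma\le B$.
\begin{enumerate}
\item There is $C_B$ such that $\int_q|w|\le C_B\int_qN$ on every unit cube $q$.
\item Assume that $(c,m)\in\cS$ and $\rho_\star=\rho_\per$. There is $\kappa_B>0$ such that $\int_{\Gamma_L}w\ge\kappa_B\int_{\Gamma_L}N$ for all $L$ and all $\cR_L$-periodic pairs with $\dv G=-4\pi\sigma$. The same inequality holds on $\R^3$ for compactly supported pairs with $\dv G=-4\pi\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
With $p=\nabla\log\rho_\star\in L^6_{\rm loc}$, we can write
\begin{equation}\label{eq:wexplicit}
w(\sigma,G)=\frac{|\nabla\sigma-\sigma p|^2}{4(\rho_\star+\sigma)}+\sigma^2\int_0^1(1-t)F''(\rho_\star+t\sigma)\,dt+\frac{|G|^2}{8\pi}.
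\end{equation}
On a unit cube or a cell, the Hölder and Sobolev inequalities give $\int|p|^2\sigma^2\le\epsilon\int|\nabla\sigma|^2+C_\epsilon\int\sigma^2$ for each $\epsilon>0$. This proves the first statement. It also gives
$$
\int_{\Gamma_L}w\ge C^{-1}\int_{\Gamma_L}N-C\int_{\Gamma_L}\sigma^2,
$$
with $C$ independent of $L$. On the other hand, (\ref{eq:relative}), (\ref{eq:Thomson}) and (\ref{eq:stable}) give $\int_{\Gamma_L}w\ge C^{-1}\int_{\Gamma_L}\sigma^2$. A convex combination of these two inequalities proves the second statement. A compactly supported pair can be periodized with $L$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

In the periodic case, existence follows from the direct method. In the finite case, $\cE_\mu(\rho)$ is equal to $\cE^0(\rho)-D(\mu,\rho)$ up to a constant, where
$$
\cE^0(\rho)=\int_{\R^3}\left(|\nabla\sqrt\rho|^2+F(\rho)\right)+\frac12D(\rho,\rho).
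$$
Let $I^0(\delta)$ be the infimum of $\cE^0$ over the densities of mass $\delta$. For $\delta>0$, we have $I^0(\delta)<0$. Indeed, a bump of small mass has negative energy once it is dilated enough, and one can place several such bumps far apart.

Let $\rho_n=u_n^2$ be a minimizing sequence. It is bounded in $H^1$ in terms of $u_n$, so we can assume that $u_n\to u$ weakly in $H^1$ and almost everywhere. Let $\rho=u^2$ and $\delta=\mu(\R^3)-\int\rho\ge0$. By the Brezis-Lieb lemma~\cite{BrL}, $\cE_\mu(\rho_n)=\cE_\mu(\rho)+\cE^0((u_n-u)^2)+o(1)$. Hence
\begin{equation}\label{eq:split}
I(\mu)\ge\cE_\mu(\rho)+I^0(\delta),
\end{equation}
with $I^0(0)=0$. It suffices to rule out $\delta>0$.

Assume that $\delta>0$, and let $(\tau_n)$ be a minimizing sequence for $I^0(\delta)$. As $I^0(\delta)<0$, the integrals $\int\tau_n^{4/3}$ stay away from zero. By Lions' vanishing lemma~\cite{Lions}, we can translate the $\tau_n$ so that $\int_{B(0,1)}\tau_n\ge\eta>0$. Since $F''$ is bounded from above, $F(s+t)\le F(s)+F(t)+Cst$. The gradient term is subadditive in the density. So, with $\tau_n^y=\tau_n(\cdot-y)$,
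$$
I(\mu)\le\cE_\mu(\rho+\tau_n^y)\le\cE_\mu(\rho)+\cE^0(\tau_n)+C\int\rho\,\tau_n^y-D(\mu-\rho,\tau_n^y).
$$
We average over $y\in B(0,R)$. The third term is then at most $CR^{-3}$. Let $K$ be the Coulomb potential of the uniform probability measure on $B(0,1)$, which is positive, bounded and Lipschitz. The average of $D(\mu-\rho,\tau_n^y)$ is
$$
\frac1R\int\tau_n(x)\int K\left(\frac{x-z}R\right)(\mu-\rho)(dz)\,dx=\frac1R\left(\delta\int\tau_n(x)K(x/R)\,dx+o(1)\right),
$$
where $o(1)\to0$ as $R\to\infty$, uniformly in $n$. For $R$ large, this is at least $\delta\eta K(0)/(2R)$. Fixing a large $R$ and letting $n\to\infty$ contradicts (\ref{eq:split}).

Equation (\ref{eq:Euler}) is the Euler equation. As $\psi$ is bounded and $V_\mu\in L^2(X)$, we get $u\in H^2(X)$, and $u>0$ by Harnack's inequality. In the finite case, $u\to0$ and $\psi\to-\theta$ at infinity. \qed

\subsection{Proof of Proposition~\ref{prop:screen}}

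The total potential $\phi=\psi-V_\mu$ satisfies
\begin{equation}\label{eq:total}
\Delta u=(F'(u^2)-\phi)u,\qquad-\Delta\phi=4\pi(\mu-u^2).
\end{equation}
We use that $t^{2/3}-C\le F'(t)\le\frac53t^{2/3}+C$ and that $\sup_x\|V_\mu\|_{L^2(B(x,1))}\le C$.

\medskip

\emph{Upper bound on $\psi$.} This step follows~\cite{CLL}. Testing the first equation against $\eta^2/u$ gives
$$
\int|\nabla\eta|^2+(F'(u^2)-\phi)\eta^2=\int u^2|\nabla(\eta/u)|^2\ge0\qquad\mbox{for all }\eta\in C^\infty_c(\R^3).
$$
In the finite case, taking $\eta$ spread out and far away shows that $\theta\ge0$. Taking $\eta=\omega(\cdot-x)$ and using Jensen's inequality, we find that $g=\phi\star\omega^2$ satisfies
$$
g\le C+\frac53(\rho\star\omega^2)^{2/3},\qquad-\Delta g=4\pi(\widetilde\mu-\rho\star\omega^2).
$$
If $\sup g>0$, the supremum is attained, because $g$ is periodic or tends to $-\theta\le0$. At a maximum point, $\rho\star\omega^2\le\widetilde\mu\le C$. Thus $g\le C$. Since $-\Delta Y=4\pi(\delta_0-\omega^2)$, we have $\phi-g=(\mu-\rho)\star Y$. Therefore $\psi=g-\rho\star Y\le C$.

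\medskip

\emph{Upper bound on $u$.} We test the first equation against $\eta^2u$, with $\eta=e^{-|\cdot-x|}$. Using $|\nabla\eta|=\eta$ and $\int|V_\mu|f^2\le\int|\nabla f|^2+C\int f^2$, we obtain $\int\eta^2u^{10/3}\le C\int\eta^2u^2$. By Young's inequality, $\int\eta^2u^{10/3}\le C$. As $-\Delta u+(V_\mu-C)u\le0$, the local bound for subsolutions gives $u\le C$.

\medskip

\emph{Lower bound on $\phi$.} We add the two equations in (\ref{eq:total}). The function $z=\phi-u$ satisfies
$$
-\Delta z\ge u\left(F'(u^2)-\phi-4\pi u\right).
$$
As $u$ is bounded, there is $K>0$, depending only on $M$, such that the right-hand side is at least $u$ wherever $z<-K$. By Kato's inequality,
\begin{equation}\label{eq:Kato}
-\Delta\min(z,-K)\ge u\,1_{\{z<-K\}} .
\end{equation}
In the periodic case, integrating over $\Gamma_L$ gives $z\ge-K$. In the finite case, $z\to-\theta$ at infinity. If $\theta\le K$, the minimum principle gives $z\ge-K$.

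Suppose that $\theta>K$. Then $\min(z,-K)+\theta$ tends to zero at infinity and, by (\ref{eq:Kato}), is superharmonic but not harmonic. It is therefore at least $b/|x|$ for large $|x|$, with $b>0$. The same is true of the larger function $\phi+\theta=\Phi_{\mu-\rho}$. But, by Newton's theorem and neutrality, the mean of $\Phi_{\mu-\rho}$ on a large sphere $|x|=r$ is at most $r^{-1}\int_{|y|>r}\rho=o(1/r)$. This is a contradiction. So $\phi\ge-K$ in all cases.

\medskip

We now know that $V_\mu-K\le\psi\le C$ and $|\Delta\psi|\le C$. Interior elliptic estimates bound successively $\psi$ in $C^1$, $u$ in $H^2(B(x,1))\subset C^{1/2}$, and $\psi$ in $C^{2,1/2}$. \qed

\begin{lem}\label{lem:lower}
There are $A\ge1$ and $R_0\ge2$, depending only on $M$, such that every ground state for an $M$-bounded $\mu$ satisfies $\rho\le A$ and $|E|\le A$, and satisfies $\rho(x)\ge A^{-1}$ whenever $\mu=m$ on $B(x,R_0)$.
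\end{lem}

\begin{proof}
Assume that $\mu=m$ on $B(x,r+1)$. By Gauss' law and the bound on $E$,
$$
\int_{B(x,r)}\rho\ge\int_{B(x,r)}\widetilde m-Cr^2\ge m(B(x,r-1))-Cr^2 .
$$
This exceeds $1$ for some $r$ depending only on $M$. We conclude by Harnack's inequality.
\end{proof}

\begin{remark}\label{rem:W}
In the periodic case, Propositions~\ref{prop:exist} and~\ref{prop:screen} and Lemma~\ref{lem:lower} remain true if a term $\int W\rho$ is added to the energy, with $W$ periodic and $|W|\le1$. One replaces $F'(u^2)$ by $F'(u^2)+W$, which obeys the same bounds. We choose $A$ and $R_0$ so as to cover this case.
\end{remark}

\subsection{Proof of Theorem~\ref{th:energy}}
\label{sec:proofE}

For each fixed $r$, the set of the points within distance $r$ of the boundary of $\Omega_\Lambda$ can be covered by $C_r|\partial\Lambda|$ unit cubes.

\medskip

\emph{Comparison of two ground states.} For $i=1,2$, let $(\rho_i,E_i)$ be a ground state and its field for an $M$-bounded distribution $\mu_i$ that agrees with $m$ on $\Omega_\Lambda$. We claim that
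\begin{equation}\label{eq:compare}
\left|\int_{\Omega_\Lambda}h_{\mu_1}(\rho_1,E_1)-\int_{\Omega_\Lambda}h_{\mu_2}(\rho_2,E_2)\right|\le C|\partial\Lambda| .
\end{equation}
Let $d(x)$ be the distance from $x$ to $\R^3\setminus\Omega_\Lambda$. Let $\ell=A^2$ and
$$
\chi=\omega^2\star\min\left(1,\ell^{-1}(d-R_0-2)_+\right).
$$
Then $\chi=0$ where $d\le R_0+1$, $\chi=1$ where $d\ge R_0+\ell+3$, $|\nabla\chi|\le A^{-2}$, and $|\nabla^2\chi|\le C$. By Lemmas~\ref{lem:lower} and~\ref{lem:paste}, the pasted pair $(\rho_\chi,E_\chi)$ is a $\mu_1$-state.

Consider the layer $\{x\in\Omega_\Lambda,\ d(x)\le R_0+\ell+3\}$. On this layer, the energy densities of the two ground states and of the pasted pair have $L^1$ norms at most $C|\partial\Lambda|$, by Proposition~\ref{prop:screen} and the lower bound on $\rho_\chi$. In the rest of $\Omega_\Lambda$, the pasted pair is $(\rho_2,E_2)$ and $V_{\mu_1}=V_{\mu_2}$. Lemma~\ref{lem:minimal} gives one half of (\ref{eq:compare}). The other half follows by symmetry.

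\medskip

\emph{Existence of the limit.} Let $L$ be so large that $\Omega_\Lambda$ lies in a translate of $\Gamma_L$. We take for $\rho_2$ each of the $L^3$ lattice translates of a minimizer of $\cE_L$, and average (\ref{eq:compare}). This gives
$$
\left|\int_{\Omega_\Lambda}h_{\mu_1}(\rho_1,E_1)-|\Lambda|\,L^{-3}I_L\right|\le C|\partial\Lambda| .
$$
With $\mu_1=m_\Lambda$ and $|\partial\Lambda|/|\Lambda|$ arbitrarily small, we see that $(L^{-3}I_L)$ is a Cauchy sequence. As $I_{nL}\le n^3I_L$, its limit is its infimum. Letting $L\to\infty$ proves (\ref{eq:equi}). The bound on $I_L-e_\infty L^3$ is the case $\Omega_\Lambda=\Gamma_L$ of (\ref{eq:equi}).

\medskip

\emph{Energy outside a cluster.} Let $\rho=u^2$ be a ground state for $\mu=m_\Lambda$. Let $0\le\zeta\le1$ be a smooth function with $|\nabla\zeta|\le C$, equal to $1$ outside $\Omega_\Lambda$ and to $0$ where $d\ge2$. By neutrality,
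$$
\int\zeta\rho=\int\zeta\widetilde\mu+\frac1{4\pi}\int\nabla\zeta\cdot E\le C|\partial\Lambda| .
$$
The function $\Phi=\psi+\theta$ is bounded by $C$, since $\psi$ is bounded by $C$ and tends to $-\theta$. Moreover, $V_\mu$ vanishes at distance more than $1$ from $\Omega_\Lambda$. Testing the two equations in (\ref{eq:Euler}) against $\zeta u$ and $\zeta\Phi$ respectively, we get
$$
\int\zeta|\nabla u|^2+\int\zeta|E|^2\le C|\partial\Lambda| .
$$
Finally, $|F(\rho)|\le C\rho$. So the integral of $|h_\mu|$ outside $\Omega_\Lambda$ is at most $C|\partial\Lambda|$. Together with (\ref{eq:equi}), this proves the bound on $I(m_\Lambda)$. \qed

\subsection{Thermodynamic limit for strictly stable crystals}

We prove the first statement of Theorem~\ref{th:density}. By Lemma~\ref{lem:lower}, we can assume that $R$ is large. We take $\rho_\star=\rho_\per$ and set $\sigma=\rho-\rho_\per$ and $G=E-E_\per$. In $B(x,R-R_0)$, the field $G$ is a gradient, $\dv G=-4\pi\sigma$, $h_\mu=h_m$, and both densities lie between $A^{-1}$ and $A$. For integers $r\ge1$, let
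$$
K_r=x+[-r,r]^3,\qquad Q(r)=\int_{K_r}N(\sigma,G).
$$
Fix an integer $\ell$, depending only on $A$, so large that for each $r$ there is a smooth function $0\le\chi\le1$, equal to $1$ on $K_r$ and supported in $K_{r+\ell}$, with $|\nabla\chi|\le\pi/A^2$ and $|\nabla^2\chi|\le C$.

Let $r\ge2$ be such that $K_{r+\ell+1}\subset B(x,R-R_0)$, and let $T=K_{r+\ell}\setminus K_r$. We split $(\sigma,G)$ into an inner and an outer part:
$$
(\sigma_{\rm in},G_{\rm in})=\left(\chi\sigma-\frac{\nabla\chi\cdot G}{4\pi},\ \chi G\right),\qquad(\sigma_{\rm out},G_{\rm out})=(\sigma,G)-(\sigma_{\rm in},G_{\rm in}).
$$
Adding $(\rho_\per,E_\per)$ to these two pairs gives the two ways of pasting the ground state and the periodic state by (\ref{eq:paste}). By Lemma~\ref{lem:paste}, the resulting densities lie between $(2A)^{-1}$ and $2A$ on $K_{r+\ell}$.

The pair $(\rho_\per+\sigma_{\rm out},E_\per+G_{\rm out})$ is a $\mu$-state which equals $(\rho,E)$ outside $K_{r+\ell}$. We apply Lemma~\ref{lem:minimal} and use (\ref{eq:relative}). The two divergence terms differ by the divergence of a compactly supported field, and the outer part vanishes in $K_r$. Therefore
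$$
\int_{K_{r+\ell}}w(\sigma,G)\le\int_Tw(\sigma_{\rm out},G_{\rm out}).
$$
The inner part is compactly supported and equals $(\sigma,G)$ in $K_r$. By Lemma~\ref{lem:coercive} with $B=2A$,
\begin{align*}
\kappa_B\,Q(r)&\le\int_{\R^3}w(\sigma_{\rm in},G_{\rm in})=\int_{K_r}w(\sigma,G)+\int_Tw(\sigma_{\rm in},G_{\rm in})\\
&\le\int_T\Big(w(\sigma_{\rm out},G_{\rm out})-w(\sigma,G)+w(\sigma_{\rm in},G_{\rm in})\Big)\le C\int_T\left(N(\sigma,G)+|\nabla G|^2\right).
\end{align*}
Since $G$ is a gradient with $\dv G=-4\pi\sigma$, the interior $H^2$ estimate for the Laplacian bounds $\int_T|\nabla G|^2$ by $C\int(\sigma^2+|G|^2)$, the last integral being over $K_{r+\ell+1}\setminus K_{r-1}$. Hence $Q(r-1)\le C\,(Q(r+\ell+1)-Q(r-1))$, that is,
$$
Q(r-1)\le\frac C{1+C}\,Q(r+\ell+1),
$$
with $C$ independent of $r$. This inequality can be iterated a number of times proportional to $R$, and $Q(r)\le Cr^3$ by Proposition~\ref{prop:screen}. So $Q(1)\le Ce^{-\gamma R}$ for some $\gamma>0$. Interpolating with the $H^2$ bound on $\sigma$ and the $C^1$ bound on $G$ gives (\ref{eq:exp}), with a smaller $\gamma$. \qed

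\begin{proof}[Proof of Theorem~\ref{th:defect}]
The distributions $m_{\Lambda_n}+\nu$ are $M$-bounded for some $M$. By Proposition~\ref{prop:screen}, a subsequence of $(\rho_n,E_n)$ converges locally uniformly to some $(\rho_\nu,E_\nu)$, and
$$
\dv(E_\nu-E_\per)=4\pi(\nu\star\omega^2-\rho_\nu+\rho_\per).
$$
For $|x|$ large, we apply (\ref{eq:exp}) on $B(x,|x|/2)$ and let $n\to\infty$. Both $\rho_\nu-\rho_\per$ and $E_\nu-E_\per$ decay exponentially. Integrating the above equation over $\R^3$ gives the neutrality of the defect.
\end{proof}

\subsection{Thermodynamic limit with broken symmetry}
\label{sec:proofU}

We prove the second statement of Theorem~\ref{th:density}. If (\ref{eq:broken}) fails for all $R$ and $\delta$, there are ground states $\rho_n$, for distributions agreeing with $m$ on $B(x_n,n)$, such that $|\rho_n(\cdot+a_i)-\rho_n|\le1/n$ on this ball for $i=1,2,3$. After a lattice translation, $x_n\in\Gamma$. By Proposition~\ref{prop:screen}, we can assume that $\sqrt{\rho_n}\to\sqrt\rho$ locally uniformly and in $H^1_{\rm loc}$, and that $\psi_n\to\psi$ in $C^1_{\rm loc}$.

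The density $\rho$ is $\cR$-periodic, $\psi$ is bounded, and $-\Delta\psi=4\pi(\widetilde m-\rho)$. Each function $\psi(\cdot+a_i)-\psi$ is bounded and harmonic, hence constant. This constant is zero because $\psi$ is bounded. So $\psi$ is periodic, and $\rho$ is admissible for the cell problem. Passing to the limit in (\ref{eq:equi}) gives
$$
|\cE_1(\rho)-e_\infty|\,|\Lambda|\le C|\partial\Lambda|\qquad\mbox{for all }\Lambda .
$$
Thus $e_\infty=\cE_1(\rho)\ge I_1$, a contradiction. This proves (\ref{eq:broken}).

Now take a Van Hove sequence $(\Lambda_n)$ with ground states $\rho_n$ that converge locally uniformly to some $\rho$. Such a sequence exists by compactness. By (\ref{eq:broken}), $\rho(\cdot+a_i)\ne\rho$ for some $i$. The function $\rho_n(\cdot+a_i)$ is a ground state of the cluster $\Lambda_n-a_i$. Alternating between $\Lambda_n$ and $\Lambda_n-a_i$ gives a Van Hove sequence with ground states that do not converge. \qed

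\subsection{End of the proof of Theorem~\ref{th:density}}

The sets $\cS$ and $\cU$ are clearly disjoint. For fixed $L$, the minimum $I_L$ depends continuously on $(c,m)$. Indeed, the minimizers are locally uniformly bounded in $H^2$, and a minimizer for one crystal, multiplied by the ratio of the nuclear charges, is a test density for another. So $e_\infty=\inf_LL^{-3}I_L$ is upper semicontinuous, and $\cU$ is open.

\medskip

\emph{The set $\cS$ is open.} Let $(c_n,m_n)\to(c,m)\in\cS$, and let $\rho_n$ be a minimizer of the cell problem for $(c_n,m_n)$. Every limit point of $(\rho_n)$ minimizes the cell problem for $(c,m)$. By uniqueness and Proposition~\ref{prop:screen}, $\rho_n\to\rho_\per$ uniformly and in $W^{1,3}(\Gamma)$. Choose $M$ suitable for all the crystals $(c_n+1,m_n)$, and let $A$ be given by Lemma~\ref{lem:lower}.

Let $w_n$ and $w$ be the relative energy densities associated with $(c_n,\rho_n)$ and $(c,\rho_\per)$. Consider an admissible density $\rho=\rho_n+\sigma$ on $\Gamma_L$ with $A^{-1}\le\rho\le A$. For $n$ large, $(2A)^{-1}\le\rho_\per+\sigma\le2A$. We use (\ref{eq:wexplicit}) and the inequality
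$$
\int_{\Gamma_L}|f|^2\sigma^2\le C\|f\|^2_{L^3(\Gamma)}\|\sigma\|^2_{H^1(\Gamma_L)},
$$
valid for $\cR$-periodic $f$, with $f=\nabla\log\rho_\per$ and with $f=\nabla\log(\rho_n/\rho_\per)$. They give
$$
\int_{\Gamma_L}|w_n(\sigma,\nabla\Phi_\sigma)-w(\sigma,\nabla\Phi_\sigma)|\le o(1)\,\|\sigma\|^2_{H^1(\Gamma_L)},
$$
uniformly in $L$ and $\sigma$. By Lemma~\ref{lem:coercive}, $\int_{\Gamma_L}w_n\ge\frac12\kappa_{2A}\int_{\Gamma_L}\sigma^2$ for $n$ large. On this range of densities, we also have $P(\rho|\rho_n)\le C\sigma^2$. By (\ref{eq:relativeL}), there is therefore $s\in(0,1)$, with $\frac43sA^{1/3}\le1$, such that
\begin{equation}\label{eq:restricted}
\cE^{(n)}_L(\rho)-s\int_{\Gamma_L}P(\rho|\rho_n)\ge\cE_L^{(n)}(\rho_n)
\end{equation}
for all large $n$, all $L$, and all admissible $\rho$ with $A^{-1}\le\rho\le A$. Here $\cE^{(n)}_L$ is the supercell energy of $(c_n,m_n)$.

Up to a constant, the left-hand side of (\ref{eq:restricted}) is the supercell energy of $(c_n+s,m_n)$ with the additional potential $W=\frac43s\rho_n^{1/3}$. By Remark~\ref{rem:W}, it has a minimizer, and this minimizer lies between $A^{-1}$ and $A$. So (\ref{eq:restricted}) holds for \emph{all} admissible $\rho$. By Lemma~\ref{lem:convex}, $(c_n,m_n)\in\cS$.

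\medskip

\emph{The set $\cS\cup\cU$ is dense.} Any crystal is a limit of crystals with $m\ge\epsilon\,dx$ for some $\epsilon>0$. It suffices to show that such a crystal lies in the closure of $\cS$ if it is not in $\cU$. So assume that $e_\infty=I_1$, and let $\rho_\star=u_\star^2$ be a minimizer of the cell problem, with total potential $\phi_\star$. Then $\rho_\star$ minimizes every $\cE_L$, and the right-hand side of (\ref{eq:relativeL}) is always non-negative.

For $0<s<c$, we lower the exchange constant and correct the nuclei so that $\rho_\star$ remains a solution:
$$
c_s=c-s,\qquad m_s=m-\frac s{3\pi}\Delta\big(\rho_\star^{1/3}\big),\qquad\phi_s=\phi_\star+\frac43s\rho_\star^{1/3}.
$$
The function
$$
\Delta\big(\rho_\star^{1/3}\big)=\frac23u_\star^{2/3}\left(F'(\rho_\star)-\phi_\star\right)-\frac29u_\star^{-4/3}|\nabla u_\star|^2
$$
belongs to $L^2(\Gamma)$ and has mean zero. It is bounded from above, because $\phi_\star\ge-C$. Hence $(c_s,m_s)$ is a crystal for small $s$, and it converges to $(c,m)$ as $s\to0$. Moreover,
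$$
F'_{c_s}(\rho_\star)-\phi_s=F'_c(\rho_\star)-\phi_\star,\qquad-\Delta\phi_s=4\pi(m_s-\rho_\star).
$$
So $(u_\star,\phi_s+V_{m_s})$ solves (\ref{eq:Euler}) for the new crystal, and Lemma~\ref{lem:relative} applies to it. By (\ref{eq:shift}), its relative energy density is $w+sP(\rho|\rho_\star)$. Its relative energy on $\Gamma_L$ is therefore at least $s\int_{\Gamma_L}P(\rho|\rho_\star)$. By Lemma~\ref{lem:convex}, $(c_s,m_s)\in\cS$. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}
\label{sec:proofEx}

Let $\rho_\star$ be the density of the given periodic solution, and choose $c'>c$ with $\min\rho_\star\ge\alpha_*(c')$. By (\ref{eq:shift}) and Lemma~\ref{lem:convex},
$$
w\ge(c'-c)P(\rho|\rho_\star)\ge\kappa(\sqrt\rho-\sqrt{\rho_\star})^2
$$
for some $\kappa>0$. Thus (\ref{eq:relativeL}) gives (\ref{eq:stable}). By Lemma~\ref{lem:lower}, the minimizers of the cell problem are bounded from below uniformly in $c\in(0,1]$, while $\alpha_*(c)\to0$ as $c\to0$. This proves the first statement.

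For the second one, let $\alpha=t\,m(\Gamma)/|\Gamma|$ be the mean density of $tm$. Write a minimizer of the cell problem as $\alpha v^2$, with $v\ge0$ and $\int_\Gamma v^2=|\Gamma|$. The constant density has negative energy for small $t$, so that
$$
0\ge I_1\ge\alpha\int_\Gamma\left(C_{\rm W}|\nabla v|^2-c\,\alpha^{1/3}v^{8/3}+tV_mv^2\right).
$$
By the Gagliardo-Nirenberg inequality, $\int_\Gamma(v^{8/3}+|V_m|v^2)\le C(1+\|\nabla v\|^2_{L^2(\Gamma)})$. Hence $v\to1$ in $H^1(\Gamma)$ as $t\to0$, and
$$
I_1\ge-c\,|\Gamma|\,\alpha^{4/3}(1+o(1)).
$$
Now fix a smooth, positive, nonconstant $\cR$-periodic function $f$ of mean $1$, and test $\cE_L$ with the density $\alpha f(\cdot/L)$. We get
$$
e_\infty\le-c\,\alpha^{4/3}\int_\Gamma f^{4/3}+C\left(tL^{-2}+t^{5/3}+t^2L^2\right).
$$
With $L=\lceil t^{-1/4}\rceil$, the error term is $O(t^{3/2})$. Since $\int_\Gamma f^{4/3}>|\Gamma|$, we have $e_\infty<I_1$ for small $t$. \qed

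\subsection{Proof of Theorem~\ref{th:HEG}}
\label{sec:proofHEG}

We take $\rho_\star=\alpha$ and $E_\star=0$. Let $\mathcal A$ be the set of the $(\alpha,c)$ such that $\int_{\R^3}w(\sigma,G)\ge0$ for all compactly supported pairs with $\dv G=-4\pi\sigma$ and $\sqrt{\alpha+\sigma}\in H^1_{\rm loc}$. This set does not depend on $\cR$. We claim that
\begin{equation}\label{eq:A}
(\alpha,c)\in\mathcal A\quad\Longleftrightarrow\quad e_\infty=\cE_1(\alpha).
\end{equation}
If $e_\infty=\cE_1(\alpha)$, the constant minimizes every $\cE_L$, and it suffices to periodize $(\sigma,G)$. Conversely, let $(\alpha,c)\in\mathcal A$. We paste a minimizer of $\cE_L$ into the constant state, with the function $\chi$ of Section~\ref{sec:proofE} for $\Omega_\Lambda=\Gamma_L$. By (\ref{eq:relative}), this gives $0\le I_L-L^3\cE_1(\alpha)+CL^2$. Letting $L\to\infty$ proves (\ref{eq:A}).

Now write $\alpha+\sigma(x)=\alpha f(\alpha^{1/4}x)$ and $G(x)=\alpha^{3/4}H(\alpha^{1/4}x)$. The constraint becomes $\dv H=4\pi(1-f)$. With $\Theta(t)=t^{5/3}$,
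$$
\alpha^{-3/2}w=C_{\rm W}|\nabla\sqrt f|^2+\frac{|H|^2}{8\pi}+C_{\rm TF}\,\alpha^{1/6}\,\Theta(f|1)-c\,\alpha^{-1/6}P(f|1).
$$
Both $\Theta(f|1)$ and $P(f|1)$ are non-negative. So, if $(\alpha_1,c)\in\mathcal A$ and $\alpha>\alpha_1$, then $(\alpha,c')\in\mathcal A$ for $c'=c(\alpha/\alpha_1)^{1/6}>c$. By (\ref{eq:A}), (\ref{eq:relativeL}), (\ref{eq:shift}) and Lemma~\ref{lem:convex}, it follows that $(c,\alpha\,dx)\in\cS$ with $\rho_\per=\alpha$.

We set $\alpha_{\rm cr}=\inf\{\alpha,\ (\alpha,c)\in\mathcal A\}$. The first statement follows, and $\alpha_{\rm cr}\le\alpha_*(c)$ by Lemma~\ref{lem:convex}. If $\alpha<\alpha_{\rm cr}$, then $e_\infty<\cE_1(\alpha)$ by (\ref{eq:A}). The argument of Section~\ref{sec:proofU} shows that a constant local limit of ground states would be admissible for the cell problem, hence equal to $\alpha$, and would have energy $e_\infty$. This proves the second statement.

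Finally, let $k\ne0$ belong to the reciprocal lattice of some $\cR_L$. The density $\alpha+\epsilon\cos(k\cdot x)$ has relative energy per unit volume
$$
\frac{\epsilon^2}2\left(\frac{C_{\rm W}|k|^2}{4\alpha}+\frac{F''(\alpha)}2+\frac{2\pi}{|k|^2}\right)+O(\epsilon^3).
$$
Such vectors $k$ are dense in $\R^3$. So $(\alpha,c)\in\mathcal A$ implies $\frac12F''(\alpha)+\sqrt{2\pi C_{\rm W}/\alpha}\ge0$, which reads
$$
\frac52\,C_{\rm TF}\,\alpha^{1/3}+\frac92\sqrt{2\pi C_{\rm W}}\;\alpha^{1/6}\ge c .
$$
This gives the lower bound on $\alpha_{\rm cr}$, and in particular $\alpha_{\rm cr}>0$. \qed

\end{document}
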